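\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[The exact order of the Diaconis--Freedman effect]{The exact order\\ of the Diaconis--Freedman effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Freedman showed that most one-dimensional projections of
high-dimensional data are nearly Gaussian, and Meckes made this quantitative.
We determine the size of the effect for every probability measure on $\R^d$.
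Up to absolute constants and an additive $1/d$, the expected distance from a
random projection to the Gaussian, in either the bounded-Lipschitz or the
Kolmogorov metric, is given by four moments of the cosine of the angle between
two data points and two truncated moments of their length. We also prove a
Bernstein-type tail bound at this scale. Consequently, the exponent
$d\epsilon^5/B^2$ in Meckes's theorem improves to the optimal $d\epsilon^2/B$,
the logarithms disappear from bounds of Bobkov, Chistyakov and G\"otze, and the
rate $1/d$ recently obtained for log-concave measures by Hu and by Klartag holds,
with exponential tails, under a fourth moment condition alone.
\end{abstract}

\maketitle

\section{Introduction}
Projection pursuit searches for directions in which a cloud of points looks
non-Gaussian. Such directions are rare. Diaconis and Freedman \cite{DF} proved
that if most of the points have nearly the same length and most pairs are nearly
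orthogonal, then most projections are asymptotically normal; see also Sudakov
\cite{Sud}. To decide whether an observed projection is unusually far from
Gaussian, or unusually close to it, one has to know how large the distance
typically is for the data at hand. This was a motivation for the following
result.

Throughout, $d\ge2$, $\theta$ is uniform on $\s^{d-1}$, and $c,C$ are positive
absolute constants which may change from line to line. The Kolmogorov distance
$d_K$ and the Wasserstein distance $d_W$ are the $L^\infty$ and $L^1$ distances
between distribution functions. The bounded-Lipschitz distance $d_{BL}\le d_W$
is defined by the test functions with $\|g\|_\infty+\operatorname{Lip}(g)\le1$.

\begin{thm}[Meckes \cite{Mec09}]\label{meckes}
Let $x_1,\ldots,x_n\in\R^d$, define $\sigma>0$ by
$\frac1n\sum_i|x_i|^2=\sigma^2d$, and suppose that
\begin{equation}\label{AB}
\frac1n\sum_{i=1}^n\big|\sigma^{-2}|x_i|^2-d\big|\le A,\qquad
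\sup_{|e|=1}\frac1n\sum_{i=1}^n\inprod{e}{x_i}^2\le B.
\end{equation}
Let $\mu_n^\theta$ be the empirical measure of the $\inprod{\theta}{x_i}$. If
$B\ge\epsilon\ge\max\big(C(B/\sqrt d)^{2/5},\frac{2(A+2)}{d-1}\big)$, then
$$\P\big[d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon\big]\le
C\sqrt B\,\epsilon^{-3/2}\exp\big(-cd\epsilon^5/B^2\big).$$
\end{thm}

For $\sigma$ and $B$ of order one and $A=O(\sqrt d)$, this gives the rate
$(\log d/d)^{1/5}$. Meckes later treated projections of any dimension
\cite{Mec12a,Mec12b}, obtaining $d^{-2/7}\log d$ in dimension one, and Reeves
\cite{Ree} gave quadratic Wasserstein bounds for Gaussian projections. The
strongest general results we know of are those of Bobkov, Chistyakov and G\"otze.
For the mean Kolmogorov distance they obtain $d^{-1/2}\log d$ under hypotheses
of the type \eqref{AB} \cite{BCG18}, and $d^{-1}\log d$ for symmetric isotropic
measures under a second order correlation condition \cite{BCG20}. In \cite{BCG23}
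they prove lower bounds for a number of examples, again with logarithmic losses.
The rate $1/d$ is known without a logarithm for independent coordinates, by
Klartag and Sodin \cite{KS}, and for isotropic log-concave measures, by Hu
\cite{Hu} for $d_W$ and by Klartag \cite{Kla} for $d_K$. Klartag's argument passes
through the densities of the projections, which a data set does not have.

Here we find the order of the distance for each individual measure, under no
hypotheses. Let $X$ be any random vector in $\R^d$, for instance a randomly
chosen one of the points $x_i/\sigma$. Let $\mu^\theta$ be the law of
$\inprod X\theta$ for fixed $\theta$, and let $\gamma=\n(0,1)$. Write
$X=\sqrt d\,RU$ with $R\ge0$ and $|U|=1$, choosing $U$ arbitrarily where $X=0$.
With $U'$ an independent copy of $U$, put $\rho=\inprod U{U'}$ and
$\chi=\min(R^2-1,1)$, and define
$$\Delta=\Big(\E\big[\rho+\rho^2+\rho^3+\rho^4\big]-\frac1d\Big)^{1/2},\qquad
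\kappa=|\E\chi|+\E\chi^2,\qquad
\lambda=\sup_{|e|=1}\E\inprod Ue^2.$$
Writing $|\cdot|$ also for the Hilbert--Schmidt norm of a tensor, we have
$\Delta^2=\sum_{m=1}^4\Delta_m^2$, where
$$\Delta_1=|\E U|,\quad\Delta_2=\big|\E U^{\otimes2}-\tfrac1dI_d\big|,\quad
\Delta_3=|\E U^{\otimes3}|,\quad\Delta_4=|\E U^{\otimes4}|.$$
It is checked in Section 2 that
\begin{equation}\label{order}
1/d\le\lambda\le2\Delta\le4\sqrt\lambda.
\end{equation}
In the next two theorems, $D$ denotes either $d_{BL}(\mu^\theta,\gamma)$ or
$d_K(\mu^\theta,\gamma)$.

\begin{thm}\label{tail}
For every random vector $X$ in $\R^d$ and every $p\ge1$,
$$(\E D^p)^{1/p}\le C\big(\kappa+\sqrt p\,\Delta+p\lambda\big).$$
Consequently $\P\big[D>C(\kappa+\sqrt p\,\Delta+p\lambda)\big]\le e^{-p}$.
\end{thm}

\begin{thm}\label{exact}
For every random vector $X$ in $\R^d$,
$$c(\Delta+\kappa)\le\E D+\frac1d\le C(\Delta+\kappa).$$
\end{thm}

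Under the conditions \eqref{AB}, we obtain the optimal form of Theorem
\ref{meckes}, together with an inequality of Dvoretzky--Kiefer--Wolfowitz type.

\begin{thm}\label{main}
If \eqref{AB} holds, then for all $\epsilon\ge CA/d$,
\begin{align*}
\P\big[d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon\big]
&\le2\exp\big(-cd\epsilon^2/B\big),\\
\P\big[d_{K}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon\big]
&\le2\exp\big(-c\sigma^2d\epsilon^2/B\big).
\end{align*}
Conversely, for every $B\in[1,d]$ there are data with $\sigma=1$ and $A=0$ for
which both probabilities are at least $c\exp(-Cd\epsilon^2/B)$ whenever
$0<\epsilon\le c$.
\end{thm}

\medskip

{\bf Remarks:}
\begin{enumerate}
\item The term $1/d$ in Theorem \ref{exact} cannot be removed, since $D=0$ when
$X$ is standard Gaussian. If $|X|^2=d$ almost surely, then $\kappa=0$ and
$\E d_K(\mu^\theta,\gamma)\ge c/d$ by \cite[Proposition 2.6]{BCG23}, so that
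$c\Delta\le\E d_K(\mu^\theta,\gamma)\le C\Delta$.

\item We have $\Delta+\kappa\to0$ exactly when $R\to1$ and $\rho\to0$ in
probability. Theorem \ref{exact} is thus a quantitative form both of the
Diaconis--Freedman theorem and of its converse, due to D\"umbgen and Zerial
\cite{DZ}.

\item The closest precursor of Theorem \ref{exact} is \cite[Theorem 1.1]{BCG23}.
There, for centered isotropic $X$ with $|X|^2=d$, the moments $\E\rho^3$ and
$\E\rho^4$ appear in an expansion of the $L^2$ distance between distribution
functions, and in an upper bound for $d_K$ with logarithmic factors. For the
trigonometric and Walsh systems, that paper places $\E d_K$ between
$cd^{-1/2}(\log d)^{-4}$ and $Cd^{-1/2}\log d$. In these examples $R=1$,
$\lambda=1/d$ and $\P[\rho\ge\frac12]\ge c/d$, so the true order is $d^{-1/2}$.

\item\label{both} Neither $\sqrt p\,\Delta$ nor $p\lambda$ can be replaced in
Theorem \ref{tail} by a term growing more slowly in $p$. Examples follow the
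proof of Theorem \ref{main}.
\end{enumerate}

The waiting time for a non-Gaussian direction is a geometric random variable, so
Theorem \ref{main} immediately gives its worst-case behavior.

\begin{cor}\label{wait}
Assume \eqref{AB}. Let $T_\epsilon$ be the number of independent uniform
directions tried until $d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon$. If
$\epsilon\ge CA/d$, then $\E T_\epsilon\ge\frac12\exp(cd\epsilon^2/B)$. For the
data in the last part of Theorem \ref{main},
$\E T_\epsilon\le C\exp(Cd\epsilon^2/B)$ when $0<\epsilon\le c$.
\end{cor}

Our last result removes both the logarithm and the symmetry assumption from
\cite[Theorem 1.1]{BCG20}.

\begin{cor}\label{second}
Suppose that $\E X=0$, $\E X^{\otimes2}=I_d$, and
$\Var\inprod{MX}X\le\Lambda|M|^2$ for all symmetric matrices $M$. Then for all
$p\ge1$,
$$\P\Big[d_K(\mu^\theta,\gamma)+d_W(\mu^\theta,\gamma)>
\frac{C(1+\Lambda)p}d\Big]\le e^{-p}.$$
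\end{cor}

Letwin \cite{Let} proved that isotropic log-concave vectors satisfy this
hypothesis with $\Lambda=8$. The corollary therefore contains the $C/d$ bounds
for $d_W$ and $d_K$ in \cite{Hu} and \cite{Kla}, and strengthens them from first
and second moments to exponential tails.

\section{Proofs}
The main work is the proof of Theorem \ref{tail}. We replace $\theta$ by a
Gaussian vector and blur each projected point, by an amount which depends on how
much of the data points in nearly the same direction. For the blurred measure we
prove a Bernstein inequality which requires no smoothness of the test function,
and a H\"older estimate for the distribution function. The first handles coarse
scales and the second handles fine ones. Both come from following four derivative
tensors along a Brownian path. For smooth functions, iterating over derivatives
is a familiar route to higher order concentration \cite{AW,BCG17}.

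We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, or of the length
of a random tensor. The variable $Z$ is standard Gaussian, with density $\phi$
and distribution function $\Phi$. With $H_m$ the monic Hermite polynomials, put
$\hat g_m=\E g(Z)H_m(Z)$. Then $\Var g(Z)=\sum_{m\ge1}\hat g_m^2/m!$, and
$\hat g_m=\E g^{(m)}(Z)$ for smooth $g$ with bounded derivatives. Let
$(G_s)_{0\le s\le1}$ be a standard Brownian motion in $\R^d$. Put $G=G_1$ and
$S=|G|/\sqrt d$, and take $\theta=G/|G|$, which is independent of $S$.

Two known results are needed. The first describes the F\"ollmer drift.

\begin{lemma}[F\"ollmer \cite{Fol}; see Lehec \cite{Leh}]\label{follmer}
Let $\Q$ be $\P$ conditioned on an event of probability $e^{-L}>0$ which is
determined by $G$. There is an adapted process $v$ such that
$\widetilde G_s=G_s-\int_0^sv_{s'}ds'$ is a Brownian motion under $\Q$ and
$\E_\Q\int_0^1|v_s|^2ds=2L$. For each unit vector $u$, the relative entropy of
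the $\Q$-law of $(\inprod{G_s}u)_{s\le1}$ with respect to Wiener measure is at
most $\frac12\E_\Q\int_0^1\inprod{v_s}u^2ds$.
\end{lemma}

The last assertion is the general bound for the entropy of a Brownian motion
with drift by half the energy of the drift \cite{Leh}. The second result follows
from It\^o's formula for $|M_s|^p$ and H\"older's inequality.

\begin{lemma}[Zakai \cite{Zak}]\label{zakai}
If $M_s=M_0+\int_0^sN_{s'}dG_{s'}$ takes values in a Euclidean space, $M_0$ is
deterministic and $p\ge2$, then
$\|M_s\|_p^2\le|M_0|^2+p\int_0^s\|N_{s'}\|_p^2ds'$.
\end{lemma}

We also use two elementary bounds.

\begin{lemma}\label{tensor}
Let $\nu$ be a finite measure, $u=u(x)$ a unit vector and $\alpha\in L^2(\nu)$.
Put $w(x)=\int\inprod{u(x)}{u(x')}^4d\nu(x')$. Then
\begin{align}
\Big|\int\alpha\,u^{\otimes m}d\nu\Big|^2&\le
\Big\|\int u^{\otimes2}d\nu\Big\|_{op}\int\alpha^2d\nu&&(m\ge1),\label{op}\\
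\Big|\int\alpha\,u^{\otimes m}d\nu\Big|^2&\le\int\alpha^2w\,d\nu&&(m\ge4).
\label{schur}
\end{align}
\end{lemma}

\begin{proof}
For $m=1$, \eqref{op} is the Cauchy--Schwarz inequality. For general $m$, apply
this case to $\alpha u_{i_2}\cdots u_{i_m}$ and sum over the indices. The left
side of \eqref{schur} equals $\iint\alpha\alpha'\inprod u{u'}^md\nu\,d\nu$, and
the integrand is at most $\frac12(\alpha^2+\alpha'^2)\inprod u{u'}^4$.
\end{proof}

In particular $\Delta_m\le|\E U^{\otimes m}|\le\sqrt\lambda$. Since also
$\Delta_4\ge\E\rho^2\ge1/d$ and $1/d\le\lambda\le1/d+\Delta_2$, this proves
\eqref{order}.

\medskip

We now construct the blurred measure. Let $\widetilde R=R$ if
$|R^2-1|\le\frac12$ and $\widetilde R=1$ otherwise, and let
$\widetilde\mu^\theta$ be the projection of the law of
$\sqrt d\,\widetilde RU$. Since $\P[R\ne\widetilde R]\le4\E\chi^2$,
\begin{equation}\label{trunc}
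d_K(\mu^\theta,\widetilde\mu^\theta)\le4\kappa,\qquad
d_{BL}(\mu^\theta,\widetilde\mu^\theta)\le8\kappa.
\end{equation}
From now on $\nu$ is the law of $(\widetilde R,U)$, and its variable is written
$x=(r,u)$. Thus $\frac12\le r^2\le\frac32$ and
\begin{equation}\label{radial}
\Big|\int(r^2-1)d\nu\Big|\le4\kappa,\qquad\int(r^2-1)^2d\nu\le\kappa.
\end{equation}
Put $\tau=\Delta_4>0$. The function $w$ of Lemma \ref{tensor} satisfies
$\int w\,d\nu=\tau^2$ and $w\le\lambda$, and also
$w=\inprod{u^{\otimes4}}{\E U^{\otimes4}}\le\tau$. The blurring width is
\begin{equation}\label{width}
h(x)=\tau+\frac{w(x)}\tau,\qquad\text{so that}\qquad\tau\le h\le2,\qquad
\int h\,d\nu=2\tau.
\end{equation}

Fix once and for all a random variable $\zeta_0$ with a smooth density supported
in $[0,1]$, and let $\zeta$ be either $\zeta_0$ or $-\zeta_0$. For $g:\R\to\R$
bounded and measurable, or Lipschitz, define
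\begin{gather*}
f(x,y)=\E_\zeta\,g\big(ry+h(x)\zeta\big),\qquad
\Psi(z)=\int f(x,\inprod zu)\,d\nu(x)-\frac{\hat g_2}{2d}|z|^2,\\
\xi(g)=\Psi(G)-\E\Psi(G).
\end{gather*}
The quadratic term will account for the passage from $G$ to $\theta$. The map
$\xi$ is linear and vanishes on constants. Since $h\ge\tau$, each derivative of
$f$ in $y$ is bounded uniformly in $x$, which justifies the differentiations and
stochastic integrals below.

Let $f_s(x,y)=\E f(x,y+\sqrt{1-s}\,Z)$, and let $f_s^{(m)}$ be its $m$th
derivative in $y$. The martingales $M_m(s)=\E[\nabla^m\Psi(G)\,|\,G_s]$ satisfy
$dM_m=M_{m+1}dG_s$ for $m\ge0$. For $m\ge2$, and also for $m=1$ when $s=0$,
\begin{equation}\label{mart}
M_m(s)=\int f_s^{(m)}(x,\inprod{G_s}u)\,u^{\otimes m}d\nu
-\I[m=2]\,\frac{\hat g_2}dI_d.
\end{equation}
The Hermite expansion of $\Psi$ gives
\begin{equation}\label{chaos}
\|\xi(g)\|_2^2=\sum_{m\ge1}\frac{|M_m(0)|^2}{m!}.
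\end{equation}
Finally, set
$$\Delta'=\Delta+\sqrt{\lambda\kappa},\qquad
\beta_p=\sqrt p\,\Delta'+p\lambda,\qquad
[g]^2=\inf_{a\in\R}\int(g(y)-a)^2e^{-y^2/4}dy,$$
and note that $\beta_p\le2(\kappa+\sqrt p\,\Delta+p\lambda)$.

\begin{lemma}\label{variance}
$\|\xi(g)\|_2\le C\Delta'[g]$.
\end{lemma}

\begin{proof}
Subtract a constant from $g$ so that the infimum defining $[g]$ is attained at
$a=0$. The $m$th Hermite coefficient of $f(x,\cdot)$ is
$$\hat f_m(x)=f_0^{(m)}(x,0)=\int g(y)\,\frac1r\,
\E_\zeta(H_m\phi)\Big(\frac{y-h\zeta}r\Big)dy.$$
Let $1\le m\le4$. Since $\frac12\le r^2\le\frac32$ and $h\le2$, the mean value
theorem shows that the kernel here differs from $H_m(y)\phi(y)$ by at most
$C(|r-1|+h)e^{-y^2/4}$. Hence $|\hat f_m-\hat g_m|\le C(|r-1|+h)[g]$. By
\eqref{mart}, \eqref{op} and \eqref{radial},
\begin{equation}\label{low}
\Big|\,|M_m(0)|-|\hat g_m|\Delta_m\Big|\le
C[g]\sqrt\lambda\,\Big(\kappa+\int h^2d\nu\Big)^{1/2}\qquad(1\le m\le4).
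\end{equation}
As $|\hat g_m|\le C[g]$ and $\lambda\int h^2d\nu\le4\lambda\tau\le8\Delta^2$, the
first three terms of \eqref{chaos} are at most $C\Delta'^2[g]^2$. By
\eqref{schur}, the remaining terms add up to at most
$\int w\Var f(x,Z)\,d\nu$. This is at most $C\tau^2[g]^2$, because the density of
$rZ+h\zeta$ is at most $Ce^{-y^2/4}$.
\end{proof}

The next lemma is the Bernstein inequality.

\begin{lemma}\label{bernstein}
If $\|g\|_\infty\le1$, or if $g$ is $1$-Lipschitz, then
$\|\xi(g)\|_p\le C\beta_p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
In both cases $[g]\le C$. Thus $|\hat g_2|\le C$, and $|M_m(0)|\le C\Delta'$ for
$1\le m\le3$ by \eqref{chaos} and Lemma \ref{variance}. Also
\begin{equation}\label{condvar}
\Var f(x,y+\sqrt{1-s}\,Z)\le2\qquad\text{for all }x,y,s.
\end{equation}
The left side equals $\sum_{m\ge1}(1-s)^mf_s^{(m)}(x,y)^2/m!$, so
$|f_s^{(m)}|\le C(1-s)^{-m/2}$ for $1\le m\le4$. Applying \eqref{op} with
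$\alpha=f_s^{(m+1)}\inprod ue$, and using $1/d\le\lambda$, we get
\begin{equation}\label{contract}
|M_{m+1}(s)e|\le C\lambda(1-s)^{-(m+1)/2}|e|\qquad(e\in\R^d,\ m=1,2,3).
\end{equation}

Suppose that $\P[\xi(g)>b]=e^{-L}>0$. Condition on this event, let $\Q$ and $v$
be as in Lemma \ref{follmer}, and put
$$a_m^2=\E_\Q\int_0^1(1-s)^{m-1}|M_m(s)|^2ds.$$
Since $\xi(g)=\int_0^1\langle M_1,d\widetilde G_s+v_s\,ds\rangle$,
\begin{equation}\label{tilt}
b\le\E_\Q\,\xi(g)=\E_\Q\int_0^1\inprod{M_1(s)}{v_s}ds\le a_1\sqrt{2L}.
\end{equation}
For $m=1,2,3$, write
$$M_m(s)=M_m(0)+\int_0^sM_{m+1}(s')\,d\widetilde G_{s'}
+\int_0^sM_{m+1}(s')v_{s'}\,ds'$$
and use the triangle inequality for the norm defining $a_m$. By the It\^o
isometry and Fubini's theorem, the second term contributes $a_{m+1}/\sqrt m$. By
\eqref{contract}, the length of the third term, multiplied by $(1-s)^{(m-1)/2}$,
is at most $C\lambda\int_0^s|v_{s'}|(1-s')^{-1}ds'$. The dual form of Hardy's
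inequality states that
$$\int_0^1\Big(\int_0^s\frac{|v_{s'}|}{1-s'}ds'\Big)^2ds\le4\int_0^1|v_s|^2ds.$$
Therefore
\begin{equation}\label{recursion}
a_m\le C\Delta'+a_{m+1}+C\lambda\sqrt L\qquad(m=1,2,3).
\end{equation}

It remains to bound $a_4$. By \eqref{schur},
$$a_4^2\le\int w(x)\,\E_\Q Y_x\,d\nu(x),\qquad\text{where}\quad
Y_x=\int_0^1(1-s)^3f_s^{(4)}(x,\inprod{G_s}u)^2ds.$$
Work for the moment under $\P$, conditionally on the path up to a time $s_0$.
Four applications of the It\^o isometry show that the conditional expectation of
the part of $Y_x$ coming from $[s_0,1]$ is at most $3!$ times the conditional
variance of $f(x,\inprod Gu)$. By \eqref{condvar}, it is at most $12$. Writing
$Y_x^k$ as $k!$ times an integral over ordered times and conditioning
successively (Khas'minskii's argument) gives $\E Y_x^k\le k!\,12^k$. Hence
$\E e^{Y_x/24}\le2$. Now $Y_x$ depends only on the path $\inprod{G_s}u$, so the
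variational formula for relative entropy and Lemma \ref{follmer} give
$$\E_\Q Y_x\le24\log2+12\,\E_\Q\int_0^1\inprod{v_s}u^2ds.$$
We integrate against $w\,d\nu$. Since $w\le\lambda$ and
$\int\inprod{v_s}u^2d\nu\le\lambda|v_s|^2$, we obtain
$a_4^2\le C(\tau^2+\lambda^2L)$.

Together with \eqref{tilt} and \eqref{recursion}, this gives
$b\le C(\sqrt L\,\Delta'+L\lambda)$. Thus $\P[\xi(g)>C\beta_q]\le e^{-q}$ for all
$q>0$. The same holds for $-g$, and integrating the tails proves the lemma.
\end{proof}

Let $\Xi(t)=\xi(\I_{(-\infty,t]})$, which is a continuous function of $t$. The
choice of $h$ in \eqref{width} is made for the following estimate.

\begin{lemma}\label{holder}
If $p\ge2$ and $|t-t'|\le1$, then
$\|\Xi(t)-\Xi(t')\|_p\le Cp^3\Delta'|t-t'|^{1/16}$.
\end{lemma}

\begin{proof}
First let $g=\I_{(-\infty,t]}$, fix $s<1$, and put $\delta=\sqrt{1-s}$. With
$V=(t-h\zeta)/r-y$, we have $f_s(x,y)=\E_\zeta\Phi(V/\delta)$. Hence
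$$\delta^4|f_s^{(4)}|+\delta^5|\partial_tf_s^{(4)}|\le Ck_\delta,\qquad
\text{where}\quad k_\eta(x,y)=\E_\zeta\frac1{1+V^2/\eta^2}.$$
Since $\zeta$ has a bounded density, $k_\delta\le C\min(1,\delta/h)$. Also
$k_\delta\le k_\eta$ for $\eta=\delta^{1/8}$. Multiplying these two bounds and
using \eqref{schur},
\begin{equation}\label{fourth}
\delta^8|M_4(s)|^2+\delta^{10}|\partial_tM_4(s)|^2\le C\tau^2K(G_s),
\end{equation}
where
$$K(z)=\int k_\eta(x,\inprod zu)\,d\nu_\delta,\qquad
d\nu_\delta=\min\Big(1,\frac\delta h\Big)\frac w{\tau^2}\,d\nu.$$

The measure $\nu_\delta$ has mass at most $1$. Because $h\ge w/\tau$, its density
with respect to $\nu$ is at most $\delta/\tau$. It follows that
$$\Big\|\int u^{\otimes2}d\nu_\delta\Big\|_{op}^4\le
\Big(\iint\inprod u{u'}^2d\nu_\delta\,d\nu_\delta\Big)^2\le
\iint\inprod u{u'}^4d\nu_\delta\,d\nu_\delta\le\delta^2.$$
As $|\partial_yk_\eta|\le1/\eta$, \eqref{op} gives
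$|\nabla K|\le\delta^{1/4}/\eta=\delta^{1/8}$. Moreover $\E K(G_s)\le C\eta$. For
$s\ge\frac12$ this holds because $\inprod{G_s}u$ has a bounded density, and for
$s<\frac12$ because $K\le1\le2\eta$. Gaussian concentration now yields
\begin{equation}\label{Kbound}
\|K(G_s)\|_p\le C\sqrt p\,\delta^{1/8},\qquad\text{uniformly in }t.
\end{equation}

Now let $t'<t$ and $g=\I_{(t',t]}$. The tensor $M_4(s)$ for this $g$ is a
difference of two of the tensors just considered, and it is also the integral of
their $t$-derivative over $(t',t)$. By \eqref{fourth} and \eqref{Kbound},
$$\|M_4(s)\|_p^2\le C\sqrt p\,\tau^2\delta^{-8+1/8}
\min\big(1,(t-t')^2/\delta^2\big).$$
Since $[g]^2\le t-t'$, Lemma \ref{variance} gives
$|M_m(0)|^2\le C\Delta'^2(t-t')$ for $1\le m\le3$. Applying Lemma \ref{zakai}
four times,
\begin{align*}
\|\xi(g)\|_p^2&\le\sum_{m=1}^3p^m|M_m(0)|^2+p^4\int_0^1(1-s)^3\|M_4(s)\|_p^2ds\\
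&\le Cp^3\Delta'^2(t-t')+Cp^{5}\tau^2\int_0^1\delta^{1/8}
\min\Big(1,\frac{(t-t')^2}{\delta^2}\Big)\frac{d\delta}\delta\\
&\le Cp^5\Delta'^2(t-t')^{1/8}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
We may assume that $34\le p\le34d$. Smaller $p$ follow by monotonicity, and for
larger $p$ we have $D\le2\le p\lambda$. For a function $H$ on $\R$ put
$\|H\|_*=\sup_t|H(t)|+\int|H(t)|dt$. We first show that
\begin{equation}\label{Xi}
\big\|\,\|\Xi\|_*\big\|_p\le C\beta_p.
\end{equation}

By Lemma \ref{variance}, $\|\Xi(t)\|_2\le C\Delta'e^{-t^2/8}$. Any random
variable satisfies $\E|Y|^p\le\|Y\|_2\|Y\|_{2p}^{p-1}$, so Lemmas
\ref{bernstein} and \ref{holder} give, for $j\ge0$,
\begin{align}
\E|\Xi(t)|^p&\le e^{-t^2/8}(C\beta_p)^p,\label{point}\\
\E|\Xi(t+2^{-j})-\Xi(t)|^p&\le e^{-t^2/16}\,2^{-j(p-1)/16}(Cp^3\Delta')^p.
\label{incr}
\end{align}
Summing \eqref{incr} over $t\in2^{-j}\mathbb Z$ costs a factor $C2^j$. As
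$p\ge34$, the largest increment of $\Xi$ between neighboring points of this grid
has $L^p$ norm at most $Cp^3\Delta'2^{-j/32}$. Let $J=\lceil128\log_2p\rceil$ and
$\Omega=\sup_t|\Xi(t)-\Xi(2^{-J}\lfloor2^Jt\rfloor)|$. Summing over $j>J$ gives
$$\|\Omega\|_p\le C\Delta'/p.$$
By \eqref{point}, the supremum of $|\Xi|$ over $2^{-J}\mathbb Z$ has $L^p$ norm
at most $C2^{J/p}\beta_p\le C\beta_p$. This proves the part of \eqref{Xi}
concerning the supremum.

For the integral, let $\ell=\lceil p^{2/3}\rceil$. By \eqref{point},
$$\int_{|t|>\ell}\|\Xi(t)\|_p\,dt\le C\beta_p\int_{|t|>\ell}e^{-t^2/(8p)}dt
\le C\beta_p.$$
On $[-\ell,\ell]$, let $\Xi_j$ be obtained by averaging $\Xi$ over dyadic
intervals of length $2^{-j}$, and let $\Xi_{-1}=0$. Then
$$\int_{-\ell}^\ell|\Xi|\le4\ell\,\Omega+\sum_{j=0}^J
\int_{-\ell}^\ell|\Xi_j-\Xi_{j-1}|,$$
and $\|4\ell\,\Omega\|_p\le C\Delta'$. The $j$th term of the sum is the maximum
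of $\int\Xi\,\omega$ over a set of at most $2^{2\ell2^j}$ functions $\omega$.
These vanish outside $[-\ell,\ell]$, equal $1$ or $-1$ on each dyadic subinterval
of length $2^{-j}$, and, if $j\ge1$, have mean zero on each dyadic interval of
length $2^{1-j}$. By linearity $\int\Xi\,\omega=\xi(g_\omega)$, where
$g_\omega(y)=\int_y^\infty\omega$. The function $g_\omega$ is $1$-Lipschitz, and
$\|g_\omega\|_\infty\le2^{-j}$ if $j\ge1$. We apply Lemma \ref{bernstein} with
the exponent $q_j=p+2\ell2^j$, for which taking the maximum costs at most a
factor $2$. The sum therefore has $L^p$ norm at most
$$C\sum_{j=0}^J2^{-j}\beta_{q_j}\le C(\sqrt p+\sqrt\ell\,)\Delta'
+C(p+\ell J)\lambda\le C\beta_p.$$
This completes the proof of \eqref{Xi}.

\medskip

We now remove the blurring and return to the sphere. For all $a>0$,
\begin{equation}\label{taylor}
\big\|\Phi(t/\sqrt a)-\Phi(t)+\tfrac12(a-1)t\phi(t)\big\|_*\le C(a-1)^2.
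\end{equation}
This is Taylor's theorem if $|a-1|\le\frac12$, and the triangle inequality
otherwise. Let
$$F(t)=\nu\{r\inprod Gu\le t\},\qquad
F^\zeta(t)=\E_\zeta\,\nu\{r\inprod Gu+h\zeta\le t\}.$$
We have $\E F^\zeta(t)=\int\E_\zeta\Phi((t-h\zeta)/r)\,d\nu$. Deleting the shift
$h\zeta$ changes this function by at most $C\int h\,d\nu$ in $\|\cdot\|_*$. So
\eqref{radial}, \eqref{width} and \eqref{taylor} with $a=r^2$ give
$\|\E F^\zeta-\Phi\|_*\le C(\tau+\kappa)$. For $g=\I_{(-\infty,t]}$ one has
$\hat g_2=-t\phi(t)$, so that
$$F^\zeta(t)=\Xi(t)+\E F^\zeta(t)-\tfrac12(S^2-1)t\phi(t).$$
By \eqref{taylor} with $a=S^2$,
$$\|F^\zeta-\Phi(\cdot/S)\|_*\le\|\Xi\|_*+C\big(\tau+\kappa+(S^2-1)^2\big).$$
The standard chi-square moment bound gives
$\|(S^2-1)^2\|_p\le Cp/d\le Cp\lambda$, as $p\le34d$. Since
$F^{\zeta_0}\le F\le F^{-\zeta_0}$, we conclude that $\|F-\Phi(\cdot/S)\|_*$ has
$L^p$ norm at most $C(\kappa+\beta_p)$.

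The distribution function of $\widetilde\mu^\theta$ is $t\mapsto F(St)$, and so
$$\|F-\Phi(\cdot/S)\|_*=d_K(\widetilde\mu^\theta,\gamma)
+S\,d_W(\widetilde\mu^\theta,\gamma).$$
As $S$ is independent of $\theta$ and $\|S\|_p\ge1$, we have shown that
\begin{equation}\label{shell}
\|d_K(\widetilde\mu^\theta,\gamma)\|_p+\|d_W(\widetilde\mu^\theta,\gamma)\|_p
\le C(\kappa+\sqrt p\,\Delta+p\lambda),
\end{equation}
and by monotonicity this holds for all $1\le p\le34d$. The theorem follows from
\eqref{trunc} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The upper bound follows from Theorem \ref{tail} and \eqref{order}. For the lower
bound we use three fixed test functions $g$, each bounded and with a bounded,
integrable derivative. For either metric, such a function satisfies
\begin{equation}\label{test}
\Big|\int g(by)\,d(\mu^\theta-\gamma)(y)\Big|\le C(1+b)D\qquad(b>0).
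\end{equation}

First take $g(y)=e^{-ay^2/2}$ with $a\in\{1,2\}$. The average of $\mu^\theta$ is
the law of $R\sqrt d\,\theta_1$, and $\sqrt d\,\theta_1$ is within $C/d$ of $Z$
in total variation \cite{DF87}. Since $\E g(RZ)=\E(1+aR^2)^{-1/2}$, it follows
that
$$|\E\psi_a(R^2)|\le C\Big(\E D+\frac1d\Big),\qquad\text{where}\quad
\psi_a(z)=\int_1^z\Big(\frac{1+a}{1+ay}\Big)^{3/2}dy.$$
Because $\frac2{1+y}-\frac3{1+2y}=\frac{y-1}{(1+y)(1+2y)}$, the derivative of
$\psi_1-\psi_2$ has the sign of $y-1$ and a simple zero at $1$. Hence
$(\psi_1-\psi_2)(R^2)\ge c\chi^2$. Also $|\psi_1(R^2)-\chi|\le C\chi^2$, since
$\psi_1$ is smooth and bounded on $[0,\infty)$ with $\psi_1(1)=0$ and
$\psi_1'(1)=1$. Therefore
\begin{equation}\label{kappalow}
\kappa\le C(\E D+1/d).
\end{equation}

Next take $g(y)=\Phi(y-2)$. Differentiating $\E g(y+Z)=\Phi((y-2)/\sqrt2)$ at
$y=0$ gives $\hat g_m=2^{-m/2}H_{m-1}(\sqrt2)\phi(\sqrt2)$, which is nonzero for
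$1\le m\le4$. Put
$$\Gamma=\int g(Sy)\,d(\widetilde\mu^\theta-\gamma)(y)
=\int g(r\inprod Gu)\,d\nu-\E_Z\,g(SZ).$$
By \eqref{test}, \eqref{trunc} and the independence of $S$ and $\theta$, we have
$\|\Gamma\|_2\le C(\|D\|_2+\kappa)$. Since $g^{(4)}$ is bounded,
$$\big|\E_Z\,g(SZ)-\E g(Z)-\tfrac12\hat g_2(S^2-1)\big|\le C(S^2-1)^2.$$
Thus $\Gamma-\E\Gamma$ is within $C/d$ in $L^2$ of the variable $\xi(g)$ formed
with $0$ in place of $h$. As $g$ is smooth, \eqref{chaos} and \eqref{low} hold
for that variable too, with the same proofs. They give
$$\Delta\le C\big(\|D\|_2+\kappa+1/d+\sqrt{\lambda\kappa}\,\big).$$
Since $\lambda\le2\Delta$, the last term can be absorbed into $\Delta$ and
$\kappa$. With \eqref{kappalow}, we get $\Delta+\kappa\le C_0(\|D\|_2+1/d)$ for
an absolute constant $C_0$.

If $\Delta+\kappa\le2C_0/d$, there is nothing more to prove. Otherwise
$\|D\|_2\ge c(\Delta+\kappa)$, while $\|D\|_4\le C(\Delta+\kappa)$ by Theorem
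\ref{tail}. H\"older's inequality then gives
$\E D\ge\|D\|_2^3/\|D\|_4^2\ge c(\Delta+\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $b=B/\sigma^2$, and note that $b\ge1$. Choose one of the points $x_i/\sigma$
uniformly. If its squared length lies outside $[d/2,3d/2]$, which has probability
at most $2A/d$, replace it by an independent uniform point of
$\sqrt d\,\s^{d-1}$. Call the result $X$. The replacement changes each projection
by at most $2A/d$ in total variation, and $X$ satisfies
$$R=\widetilde R,\qquad\E|R^2-1|\le A/d,\qquad\kappa\le2A/d,\qquad
\lambda\le3b/d.$$
By Theorem \ref{tail}, \eqref{order} and the scale invariance of $d_K$, for
$p\ge1$,
$$\P\Big[d_K(\mu_n^\theta,\n(0,\sigma^2))>C\big(A/d+\sqrt{pb/d}\,\big)\Big]
\le e^{-p}.$$
Here the term $p\lambda$ has been dropped, as it may be because $d_K\le1$. This
gives the second inequality of the theorem.

The first inequality needs only a variance bound. Given $G$, we pass from the law
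of $\sigma\inprod X\theta$ to that of $\sigma S\inprod X\theta$, then to the law
of $\sigma RZ$, and then to $\n(0,\sigma^2)$. The expected cost of the first step
in $d_W$ is at most $C\sigma\E|S-1|\le C\sigma/\sqrt d$. That of the second is
$\sigma\int\E|F(t)-\E F(t)|dt\le C\sigma\sqrt\lambda$, since the Hermite
expansion and \eqref{op} give
$$\Var F(t)\le\lambda\int\Var\big(\I[rZ\le t]\big)d\nu\le\lambda e^{-t^2/3}.$$
The third step costs at most $C\,\E|R-1|\le CA/d$ in total variation. Hence
$$\E\,d_{BL}(\mu_n^\theta,\n(0,\sigma^2))\le C\big(A/d+\sqrt{B/d}\,\big).$$
As in \cite{Mec09,Mec12a}, \eqref{AB} implies that this distance is a
$\sqrt B$-Lipschitz function of $\theta$. By L\'evy's concentration inequality
\cite{MS}, it exceeds its mean by $C\sqrt{pB/d}$ with probability at most
$e^{-p}$ for $p\ge1$. This gives the first inequality.

For the converse, define $a\in[0,1]$ by $B+(d-1)a^2=d$, and take the $2^{d-1}$
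points $(\sqrt B,\pm a,\ldots,\pm a)$. They satisfy \eqref{AB} with $\sigma=1$
and $A=0$. The measure $\mu_n^\theta$ is symmetric about $m=\sqrt B\,\theta_1$.
Thus $\Phi(\cdot-m)$ has integral $\frac12$ under $\mu_n^\theta$, and integral
$\Phi(-m/\sqrt2)$ under $\gamma$. Both distances are therefore at least
$c\min(\sqrt B|\theta_1|,1)$. It remains to recall that
$\P[|\theta_1|>y]\ge ce^{-Cdy^2}$ for $0\le y\le\frac12$.
\end{proof}

We can now justify Remark \ref{both}. In the example just given, $\kappa=0$,
$\lambda=B/d$ and $\Delta\ge\Delta_1=\sqrt\lambda$. So for $1\le p\le c/\lambda$,
we have $D\ge c\sqrt p\,\Delta$ with probability at least $ce^{-Cp}$.

For the other term, let $B\ge2$ and take the points
$(\pm\sqrt B,\pm a,\ldots,\pm a)$. Again $\kappa=0$ and $\lambda=B/d$. Now
$\Delta_1=\Delta_3=0$ and $\Delta_2\le2\lambda$, and Khintchine's inequality
gives $\Delta_4\le\sqrt3\,\E\rho^2\le\sqrt3\,\lambda$. Thus $\Delta\le3\lambda$.
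Let $2\le p\le1/(4\lambda)$. The event $p\le d\theta_1^2\le2p$ has probability at
least $ce^{-Cp}$. On this event, the inequality $0\le\cos y\le e^{-y^2/2}$ for
$|y|\le1$ gives
$$\int\cos\,d\mu_n^\theta\le
\exp\Big(-\frac12-\frac{B-a^2}2\Big(\theta_1^2-\frac1d\Big)\Big)
\le e^{-1/2}-cp\lambda,$$
and so $d_{BL}(\mu_n^\theta,\gamma)\ge cp\lambda$.

\begin{proof}[Proof of Corollary \ref{second}]
Let $V=\E(R^2-1)^2$. Taking $M=I_d$ shows that $V\le\Lambda/d$, and since
$\E R^2=1$ we have $\kappa\le2V$. For each coordinate $X_k$ and each symmetric
$M$, the Cauchy--Schwarz inequality gives
$|\E X_k\inprod{MX}X|\le\sqrt\Lambda\,|M|$. Hence
$|\E X^{\otimes3}|^2\le\Lambda d$. Taking $M$ of rank one gives
$\E\inprod Xe^4\le(1+\Lambda)|e|^4$, so that
$$|\E X^{\otimes4}|^2\le(1+\Lambda)\E|X|^4\le(1+\Lambda)^2d^2.$$
Thus, if $U$ is replaced by $RU=X/\sqrt d$ in the definitions of
$\Delta_1,\ldots,\Delta_4$, each of these becomes at most $(1+\Lambda)/d$.

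For $m\le4$, we have $|R^m-1|\le C|R^2-1|$ when $|R^2-1|\le\frac12$, and
$|R^m-1|\le C(R^2-1)^2$ otherwise. Using \eqref{op} on the first event,
$$\big|\E(R^m-1)U^{\otimes m}\big|\le C\big(\sqrt{\lambda V}+V\big).$$
It follows that $\Delta\le C\big((1+\Lambda)/d+\sqrt{\Delta V}\big)$. Hence
$\Delta$, $\lambda$ and $\kappa$ are all at most $C(1+\Lambda)/d$, and Theorem
\ref{tail} gives the assertion for $d_K$.

For $d_W$, note that
$d_W(\mu^\theta,\widetilde\mu^\theta)\le
\E_X\big[|R-\widetilde R|\,|\sqrt d\inprod U\theta|\big]$. This has $L^p$ norm at
most $C\sqrt p\,\E|R-\widetilde R|\le C\sqrt p\,V$. So \eqref{shell} and Markov's
inequality give the assertion for $p\le34d$. For larger $p$ it is trivial, since
$d_W(\mu^\theta,\gamma)\le2$.
\end{proof}

\bigskip

{\bf Remark:} We have not tried to optimize the absolute constants, and we have
treated only one-dimensional projections. The sandwich
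$F^{\zeta_0}\le F\le F^{-\zeta_0}$ and the dyadic decompositions in the proof of
Theorem \ref{tail} rely on the order structure of the line. We do not know the
analog of Theorem \ref{exact} for the $k$-dimensional projections studied in
\cite{Mec12a,Mec12b}.

\end{document}
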